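\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\AA{{\bf A}}
\def\PP{{\bf P}}
\def\CC{{\bf C}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lt}{\operatorname{Lt}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hilbert-Burch coordinates around the Gr\"obner cells of $k[x,y]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

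\begin{abstract}
Conca and Valla parametrized the lexicographic Gr\"obner cells of $k[x,y]$ by canonical Hilbert-Burch matrices. We extend their parametrization to an isomorphism from an open subset of affine space onto a Zariski neighborhood of the whole cell in the Hilbert scheme. This holds for every Artinian monomial ideal, every term order and every field in which the colength is invertible. In general the neighborhood cannot be a torus-stable affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R=k[x,y]$. Fix a term order $\tau$ and a monomial ideal $E$ of finite colength $n>0$. The ideals $I$ with $\Lt_\tau(I)=E$ form the Gr\"obner cell $V_\tau(E)$, a locally closed subvariety of the Hilbert scheme $\Hilb^n(\AA^2)$. For the lexicographic order, Conca and Valla \cite[Theorem 3.3]{CV} proved that each such ideal is generated by the maximal minors of exactly one matrix $M_0(E)+N$, where $N$ runs through an explicit vector space. The method goes back to Ellingsrud and Str\o mme \cite{ES}. Other orders were treated by Constantinescu \cite{Co} and by Homs and Winz \cite{HW}, and arbitrary orders by Oszer \cite{Os}.

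The Hilbert scheme is smooth and irreducible of dimension $2n$ \cite{F1}, so for a given $\tau$ all cells but one have positive codimension. It is natural to look for further parameters in the matrix which describe the nearby ideals, each exactly once. Oszer \cite{Os} constructed a matrix with $2n$ parameters which does this for the formal neighborhood of $E$. He showed that its minors need not have constant colength, and asked when it gives open subsets of the Hilbert scheme. Open affine spaces around $E$ are known for special classes of monomial ideals, by work of Huibregtse \cite{Hu} and of Kreuzer and Robbiano, see \cite{R}. For general $E$, smoothness supplies \'etale coordinates, but these need not determine the ideal.

We prove that the further parameters always exist when $n$ is invertible in $k$, see \ref{main}. The matrix $M_0(E)+N$ extends to a matrix depending rationally on $2n$ parameters, whose maximal minors define an open embedding into $\Hilb^n(\AA^2)$. A single such matrix covers the whole cell $V_\tau(E)$. One consequence is that $\Hilb^n(\AA^2)$ is uniformly rational in the sense of \cite{G,BB}, see \ref{cor}.

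The main point is a tubular neighborhood theorem in the Zariski topology, \ref{tube}, for affine spaces in a variety of the form $X\times\AA^2$. In our case the factor $\AA^2$ comes from translating the plane. The proof uses an exchange of coordinates due to Mella and Polastri \cite{MP}, and a version of the presentation lemmas of Lindel \cite{L} and Gabber \cite{CHK} which holds along an entire affine space. The idea of removing poles by rescaling normal directions is borrowed from Gromov \cite{G} and Banecki \cite{Ba}.

The strongest statement one could hope for is that the neighborhood can be taken isomorphic to $\AA^{2n}$ and stable under the torus that rescales $x$ and $y$. In Section \ref{torus} we show that this is false for $E=(x^4,xy,y^4)$. We do not know whether either property alone can always be achieved, nor whether \ref{main} holds when the characteristic divides $n$.

\section{$V_\tau(E)$ inside the Hilbert scheme}
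\label{cells}

Following \cite{CV}, write $E=(x^t,x^{t-1}y^{m_1},\dots,y^{m_t})$ with $0=m_0<m_1\le\dots\le m_t$, and put $d_j=m_j-m_{j-1}$. The $(t+1)\times t$ matrix $M_0(E)$ has $y^{d_j}$ in position $(j,j)$, $-x$ in position $(j+1,j)$ and $0$ elsewhere. To its rows and columns we attach the monomials
$$\mu_i=x^{t-i+1}y^{m_{i-1}}\quad(1\le i\le t+1),\qquad \nu_j=y^{d_j}\mu_j=x\mu_{j+1}\quad(1\le j\le t).$$

\begin{definition}
Let $T(E)$ be the space of $(t+1)\times t$ matrices $N=(n_{i,j})$ with $n_{i,j}\in k[y]$ of degree $<d_{\min(i,j)}$. Let $T_\tau(E)$ be the subspace in which $y^e$ may occur in $n_{i,j}$ only if $y^e\mu_i<_\tau\nu_j$.
\end{definition}

One has $\dim T(E)=2n$. For $\tau=\Lex$ with $x>y$, the space $T_\tau(E)$ consists of the lower triangular matrices in $T(E)$, and is the space $T_0(E)$ of \cite{CV}.

The monomials outside $E$ are called standard. The ideals $I$ for which they give a basis of $R/I$ form an affine open subset $U_E$ of $\Hilb^n(\AA^2)$, see \cite{Ha}. Such an ideal contains unique polynomials
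\begin{equation}\label{border}
g_i=\mu_i-\sum_{\mu\notin E}\lambda_{i,\mu}\,\mu\qquad(1\le i\le t+1),
\end{equation}
and the $\lambda_{i,\mu}$ generate $k[U_E]$. The cell $V_\tau(E)$ is the closed subscheme of $U_E$ defined by the $\lambda_{i,\mu}$ with $\mu>_\tau\mu_i$. We denote by $I_t(M)$ the ideal of $t$-minors of a matrix $M$. We need the results of \cite{CV,Os} in the following form.

\begin{theorem}[Conca--Valla, Oszer]\label{known}
The map $\phi(N)=I_t(M_0(E)+N)$ is an isomorphism of schemes from $T_\tau(E)$ onto $V_\tau(E)$. The signed maximal minors $f_1,\dots,f_{t+1}$ are monic with leading terms $\mu_1,\dots,\mu_{t+1}$.
\end{theorem}

We recall how this follows from the fact, proved in \cite{Os}, that $N\mapsto I_t(M_0(E)+\varepsilon N)$ identifies $T(E)$ with the tangent space of $\Hilb^n(\AA^2)$ at $E$. The leading terms are found by expanding the minors. The columns lift the syzygies of the $\mu_i$, so the $f_i$ are a monic Gr\"obner basis over $k[T_\tau(E)]$, and $\phi$ is a morphism to $V_\tau(E)$. Give $x,y$ positive weights which represent $\tau$ on the finitely many monomials involved. Then $k[V_\tau(E)]\to k[T_\tau(E)]$ is a map of positively graded algebras which is bijective on cotangent spaces. Its target is a polynomial ring, so it is an isomorphism.

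By a \emph{chart} of a variety we mean a nonempty open subset isomorphic over $k$ to an open subset of an affine space.

\begin{lemma}\label{split}
Assume that $n$ is invertible in $k$. There is an isomorphism $U_E\cong X\times\AA^2$ under which $V_\tau(E)=V\times\AA^2$, where $X$ is a smooth integral affine variety and $V\subset X$ is a closed subvariety isomorphic to an affine space. Furthermore, $V$ meets a chart of $X$.
\end{lemma}

\begin{proof}
Translations of the plane preserve leading terms and the span of the standard monomials. Hence they act on $V_\tau(E)$ and on $U_E$. The barycenter $\frac1n(\tr x,\tr y)$, with traces taken on $R/I$, is an equivariant morphism $U_E\to\AA^2$. Its fiber $X$ over $0$ and $V=X\cap V_\tau(E)$ give the product decompositions. By \ref{known} the scheme $V$ is smooth. Its coordinate ring is positively graded, so it is an affine space.

Set $\ell=x+y$. The ideals $(p(\ell),y-q(\ell))$, with $p$ monic of degree $n$ and $\deg q<n$, form an open subset of $\Hilb^n(\AA^2)$ isomorphic to $\AA^{2n}$. The condition $\tr\ell=0$ kills one coefficient of $p$, and $\tr y=0$ determines the constant term of $q$. So the ideals of this form that lie in $X$ form an open subset of $\AA^{2n-2}$.

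To see that it meets $V$, take general $a_i,b_j\in\bar k$ and consider the $n$ points $(a_i,b_j)$ with $x^iy^j\notin E$. Their ideal contains $\prod_{i<e}(x-a_i)\prod_{j<e'}(y-b_j)$ whenever $x^ey^{e'}\in E$, so its initial ideal is $E$. The form $\ell$ separates these points. It remains to translate their barycenter to $0$.
\end{proof}

\section{Open families of ideals in $k[x,y]$}
\label{open}

In this section $n$ is invertible in $k$. Our main result is Theorem \ref{main}. We first state its geometric content.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] Every cell $V_\tau(E)$ lies in a chart of $\Hilb^n(\AA^2)$ in which it is a full coordinate subspace of $\AA^{2n}$. For $\tau=\Lex$, the subvarieties $V_1(E)$, $V_2(E)$, $V_3(E)$ of \cite{CV} are coordinate subspaces in the same chart.
\item[(2)] The variety $\Hilb^n(\AA^2)$ is uniformly rational, that is, covered by charts. If $k$ is algebraically closed, so is $\Hilb^n(S)$ for every smooth projective rational surface $S$.
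\end{itemize}
\end{corollary}

\begin{theorem}\label{main}
Let $E$ be a monomial ideal of colength $n$, with $n$ invertible in $k$, and let $\tau$ be a term order. Set $c=2n-\dim T_\tau(E)$. There exist an affine open set
$$\Omega\subset T_\tau(E)\times\AA^c=\AA^{2n}\quad\text{containing}\quad T_\tau(E)\times\{0\}$$
and $(t+1)\times t$ matrices $P_1,\dots,P_c$ with entries in $k[\Omega][y]$ such that
$$(N,b)\longmapsto I_t\bigl(M_0(E)+N+b_1P_1(N,b)+\dots+b_cP_c(N,b)\bigr)$$
is an isomorphism from $\Omega$ onto an open subscheme of $\Hilb^n(\AA^2)$ containing $V_\tau(E)$.
\end{theorem}

For $\tau=\Lex$ we have $c=n-m_t$, and setting $b=0$ gives the parametrization of \cite{CV}. The set $\Omega$ and the matrices $P_j$ depend on choices. The next example shows why one cannot simply let $N$ vary in $T(E)$.

\begin{example}
Let $E=(x^2,y^3)$ and $\tau=\Lex$, so that $n=6$ and $c=3$. Consider
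$$M=\begin{pmatrix}y^3&by^2\\-x+y^2&1\\0&-x\end{pmatrix},\qquad
M'=\begin{pmatrix}y^3&by^2\\-x+y^2&1+by\\0&-x\end{pmatrix}.$$
For $b=0$ both give the same canonical matrix. The first lies in $M_0(E)+T(E)$, and for $b=1$ it is an example of \cite{Os}. For every $b\neq0$ its minors vanish also at $(0,1/b)$ and generate an ideal of colength $7$. The second lies outside $M_0(E)+T(E)$ for $b\ne0$, and $I_2(M')=(x^2-xy^2,\,xy^3,\,y^3+bxy^2)$ has colength $6$ for every $b$.
\end{example}

We derive \ref{main} from the following result, which holds over every field and is proved in Section \ref{neigh}.

\begin{theorem}\label{tube}
Let $X$ be a smooth integral affine variety of dimension $r$, and let $V\subset X$ be a closed subvariety with an isomorphism $v:V\to\AA^s$. Assume that $V$ meets a chart of $X$. Then some open neighborhood of $V\times\AA^2$ in $X\times\AA^2$ has an open embedding $\Theta$ into $\AA^s\times\AA^{r-s}\times\AA^2$ such that
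$$\Theta(p,w)=(v(p),0,w)\qquad\text{for }(p,w)\in V\times\AA^2.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{known}, \ref{split} and \ref{tube}, the map $\phi$ extends to an open embedding $\Omega\to U_E$, where $\Omega$ is an open neighborhood of $T_\tau(E)\times\{0\}$ in $T_\tau(E)\times\AA^c$. This subspace and the complement of $\Omega$ are disjoint closed subsets of an affine space, so we may take $\Omega$ to be a principal open set. It remains to construct the matrix.

Set $\OO=k[\Omega]$, let $\mathcal I\subset\OO[x,y]$ be the universal ideal, and let $g_i\in\mathcal I$ be as in \eqref{border}. The polynomial $g_1$ is monic of degree $t$ in $x$. The others lie in the $\OO[y]$-module $\mathcal I_{<t}$ of elements of $\mathcal I$ of $x$-degree $<t$, and we claim that they form a basis of it. In the quotient of $\bigoplus_{i<t}\OO[y]x^i$ by $g_2,\dots,g_{t+1}$, the $\OO$-span of the standard monomials contains $1,\dots,x^{t-1}$ and is stable under $y$. So it is the whole quotient. The standard monomials are independent modulo $\mathcal I$, hence $g_2,\dots,g_{t+1}$ generate $\mathcal I_{<t}$. They are independent because this module has rank $t$. The same argument applies after setting $b=0$.

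For $b=0$, both $g_i$ and the minor $f_i$ of \ref{known} are monic with leading term $\mu_i$, and $f_i-g_i$ has $x$-degree $<t$. A monomial of $E$ of $x$-degree $<t$ has the form $y^e\mu_j$ with $j\ge2$. So division gives
$$f_i=g_i+\sum_{j\ge2,\ \mu_j<_\tau\mu_i}c_{j,i}\,g_j,\qquad c_{j,i}\in k[T_\tau(E)][y].$$
Since $k[T_\tau(E)]\subset\OO$, the right hand side defines an element $\tilde f_i\in\mathcal I$. This change is unitriangular. Hence $\tilde f_2,\dots,\tilde f_{t+1}$ is a basis of $\mathcal I_{<t}$, and $\tilde f_1$ is monic of degree $t$ in $x$. There are therefore unique $a_{i,j}\in\OO[y]$ with
$$\sum_{i=1}^{t+1}a_{i,j}\tilde f_i-x\tilde f_{j+1}=0\qquad(1\le j\le t).$$
Let $M$ be the matrix of these $t$ syzygies. By uniqueness it equals $M_0(E)+N$ for $b=0$, so it has the form required in the statement.

The first signed minor of $M$ is monic of degree $t$ in $x$. In particular $M$ has rank $t$, and its vector of signed minors is $\rho(\tilde f_1,\dots,\tilde f_{t+1})$ for a rational function $\rho$. The $\tilde f_i$ generate $\mathcal I$, an ideal of height $2$ in a normal domain, so $\rho\in\OO[x,y]$. Comparing the first entries gives $\rho=1$. Thus $I_t(M)=\mathcal I$.
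\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from \ref{main}, since by \cite[Theorem 3.3]{CV} the $V_i(E)$ correspond to coordinate subspaces of $T_{\Lex}(E)$. The cells cover $\Hilb^n(\AA^2)$, which gives the first claim of (2).

For the second it is enough that every finite subset of $S$ lie in a chart. This is clear for $\PP^2$ and the Hirzebruch surfaces. It passes to the blow-up of a point: take a chart containing the center and the image of the finite set, choose general linear coordinates $x,y$ at the center, and use $(x,y/x)$.
\end{proof}

\section{Zariski neighborhoods of affine spaces}
\label{neigh}

We now prove \ref{tube}. The cases $s=0$ and $s=r$ are trivial, so let $0<s<r$. Let $w=(w_1,w_2)$ be the coordinates of $\AA^2$. We use the following rings of rational functions:
\begin{itemize}
\item $A$, the functions on $X$ regular along $V$, with $\fa\subset A$ the ideal of $V$;
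\item $D$ and $D'$, the functions on $X\times\AA^2$ regular along $V\times\{0\}$ and along $V\times\AA^2$, respectively;
\item $Q_l$, the functions of $u_1,\dots,u_l$ regular along $u_{s+1}=\dots=u_l=0$, with $\fq_l=(u_{s+1},\dots,u_l)Q_l$.
\end{itemize}
Each is obtained from a coordinate ring by inverting the elements that are $1$ on the subvariety. So the ideal of the subvariety lies in the Jacobson radical. We have $A/\fa=k[v_1,\dots,v_s]$ and $D/(w)=A$.

A \emph{frame} is a tuple $z=(z_1,\dots,z_r)$ in $A$ such that $z_1,\dots,z_s$ lift $v_1,\dots,v_s$ and $z_{s+1},\dots,z_r$ generate $\fa$. Frames exist because $\fa/\fa^2$ is free by the Quillen--Suslin theorem. A frame is \'etale along $V$, and the map $Q_r\to A$ that it defines induces isomorphisms
\begin{equation}\label{formal}
Q_r/\fq_r^j\cong A/\fa^j\qquad\text{for all }j.
\end{equation}

The proof has three steps.
\begin{itemize}
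\item[(Step 1)] There is a birational map $\Gamma:X\times\AA^2\dashrightarrow\AA^{r+2}$ which is a local isomorphism at the generic point of $V\times\{0\}$ and restricts on $X\times\{0\}$ to $(z,\zeta,0)$. Here $z$ is a frame, $\zeta\in\fa$, and $(z,\zeta)$ defines a surjection $Q_{r+1}\to A$.
\item[(Step 2)] There is a birational map $\Psi:X\times\AA^2\dashrightarrow\AA^{r+2}$ which is an open embedding near $V\times\{0\}$ and restricts there to $(v,0,0)$. Its first $r$ components restrict on $X\times\{0\}$ to a frame.
\item[(Step 3)] There is a map $\Theta$ as in \ref{tube}.
\end{itemize}

Step 1 needs two lemmas. The first is the presentation lemma mentioned in the Introduction.

\begin{lemma}\label{present}
Let $S$ be a Noetherian ring, $J\subset S$ an ideal and $B$ a finitely generated $S$-algebra. Suppose that $\bar B=B/JB$ is finite over $S$ and generated as an $S$-algebra by one element $\beta$. Then there is a surjection of $S$-algebras
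$$(1+JS[u])^{-1}S[u]\longrightarrow(1+JB)^{-1}B$$
which sends $u$ to a lift of $\beta$.
\end{lemma}

\begin{proof}
After inverting $1+J$ we may assume that $J$ lies in the Jacobson radical of $S$. After inverting one element of $1+JB$ we may assume that $B$ is quasi-finite over $S$. By Zariski's main theorem, $\Spec B$ is open in $\Spec B'$ for a finite $S$-algebra $B'$. As $\bar B$ is finite over $S$, its spectrum is open and closed in $\Spec B'/JB'$. Hence $B'/JB'=\bar B\times B''$.

By the Chinese remainder theorem there is $\chi\in B'$ which maps to $(1,0)$ and vanishes outside $\Spec B$. Choose $b\in B'$ mapping to $(\beta,1)$. Then $b$ and $\chi$ generate the unit ideal of $B'$. They define a morphism $\Spec B'\to\PP^1_S$, which is finite because $B'$ is finite over $S$. Therefore $B'_\chi=B_\chi$ is finite over $S[u]$, where $u\mapsto b/\chi$. Moreover $S[u]$ maps onto $B_\chi/JB_\chi=\bar B$. By Nakayama's lemma, $(1+JS[u])^{-1}S[u]$ maps onto $C=(1+JS[u])^{-1}B_\chi$.

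In particular $JC$ lies in the Jacobson radical of $C$. Since $C$ is a localization of $B$ at elements congruent to $1$ modulo $J$, it equals $(1+JB)^{-1}B$.
\end{proof}

\begin{corollary}\label{embed}
Let $z$ be a frame.
\begin{itemize}
\item[(1)] There is $\zeta\in\fa^2$ such that $(z,\zeta)$ defines a surjection $Q_{r+1}\to A$.
\item[(2)] Suppose that the class of $\varphi\in A$ in $k[v_1,\dots,v_s]$ is monic in $v_1$, up to a nonzero scalar. Then there is $\gamma\in\fa$ such that the frame $(z_1+\gamma,z_2,\dots,z_r)$ defines a surjection $Q_r\to A/(\varphi)$.
\end{itemize}
\end{corollary}

\begin{proof}
Shrink $X$ around $V$ so that the given functions are regular and $z_{s+1},\dots,z_r$ generate the ideal of $V$. For (1), apply \ref{present} with
$$S=k[u_1,\dots,u_r],\quad J=(u_{s+1},\dots,u_r)^2,\quad B=k[X],\quad\beta=0,$$
using \eqref{formal}. For (2), apply it with
$$S=k[u_2,\dots,u_r],\quad J=(u_{s+1},\dots,u_r),\quad B=k[X]/(\varphi),\quad\beta=v_1.$$
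In both cases $u_i\in S$ acts as $z_i$.
\end{proof}

The second lemma is a local form of the argument of \cite{MP}. We say that a tuple \emph{generates} a local ring over a field $k'$ if the ring is a localization of the $k'$-algebra generated by the tuple.

\begin{lemma}\label{exchange}
Let $p$ be a rational point of a smooth variety $Y$ of dimension $l$ over an infinite field $k'$. Let $a$ and $a'$ be $(l+2)$-tuples, each generating $\OO_{Y,p}$. Then $a'=g\circ a$ for a birational automorphism $g$ of $\AA^{l+2}_{k'}$ which is a local isomorphism at $a(p)$.
\end{lemma}

\begin{proof}
We may assume $a(p)=a'(p)=0$. Let $G\subset\PP^{l+2}\times\PP^{l+2}$ be the closure of the image of $(a,a')$. Write $a_i=\alpha_i/\alpha_0$ and $a_i'=\alpha_i'/\alpha_0'$ in homogeneous coordinates. The closure of $a(Y)$ has local ring $\OO_{Y,p}$ at the origin, so the projection of $G$ onto it is an isomorphism over a neighborhood of the origin. Thus $p$ is the only common zero of $\alpha_1,\dots,\alpha_{l+2}$ on $G$. The same holds for $\alpha'_1,\dots,\alpha'_{l+2}$.

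Both linear systems are therefore free of base points on the $l$-dimensional variety $G\setminus\{p\}$. After general linear changes of $a$ and of $a'$, for every $j$ the $l+1$ sections
$$\alpha'_1,\dots,\alpha'_{j-1},\alpha_{j+1},\dots,\alpha_{l+2}$$
cut out the reduced point $p$ on $G$. Set $a^{(j)}=(a'_1,\dots,a'_{j-1},a_{j+1},\dots,a_{l+2})$. The closure of the graph of $a^{(j)}$ in $G\times\AA^{l+1}$ is proper over $\AA^{l+1}$, and its fiber over $0$ is the reduced point $p$. So its projection is a closed embedding over a neighborhood of $0$, and $a^{(j)}$ generates $\OO_{Y,p}$.

It follows that $a_j'-a_j=\rho_j(a^{(j)})$ with $\rho_j$ regular at $0$. For $j=1,\dots,l+2$ in turn, add to the $j$-th coordinate the function $\rho_j$ of the other coordinates. The composite of these maps is $g$.
\end{proof}

\begin{proof}[Proof of Step 1]
Choose a frame $z$, and $\zeta$ as in \ref{embed}(1). Let $\psi=(\psi_1,\dots,\psi_r)$ be the coordinates of a chart meeting $V$. The field $k'=k(z_1)$ is infinite. The generic fiber of $z_1$ on $V$ is $\AA^{s-1}_{k'}$, so it has a $k'$-point $p$ in the chart. The generic fiber of $z_1$ on $X$ is smooth of dimension $r-1$ at $p$, and its local ring $\OO_{X,p}$ is generated over $k'$ by each of the $(r+1)$-tuples
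$$(\psi_1,\dots,\psi_r,0)\qquad\text{and}\qquad(z_2,\dots,z_r,\zeta,0).$$
Lemma \ref{exchange} gives a birational map $g$ over $k'$ taking the first to the second. Regard $g$ as a birational automorphism of $\AA_k^{r+2}$ which fixes the first coordinate, and set
$$\Gamma=g\circ(z_1+w_1,\psi_1,\dots,\psi_r,w_2).$$
Then $\Gamma$ is birational and restricts to $(z,\zeta,0)$ for $w=0$. It is a local isomorphism at $(p,0)$, hence at the generic point of $V\times\{0\}$.
\end{proof}

The remaining two steps both use the following observation.

\begin{lemma}\label{straight}
Let $z$ be a frame and $\zeta_1,\zeta_2\in\fa$. Let $\varphi\in A$ be nonzero and such that $z$ defines a surjection $Q_r\to A/(\varphi)$. Then there are $\Phi\in Q_r$ and $\rho_1,\rho_2\in\fq_r$ such that $\Phi(z)A=\varphi A$, and such that the map $Q_{r+2}\to A/(\varphi)$ defined by
$$\bigl(z,\ \zeta_1-\rho_1(z),\ \zeta_2-\rho_2(z)\bigr)$$
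has kernel $(\Phi,u_{r+1},u_{r+2})$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the kernel of $Q_r\to A/(\varphi)$. By \eqref{formal}, the $\fq_r$-adic completion of $Q_r$ equals the $\fa$-adic completion $\hat A$ of $A$. This ring is faithfully flat over both $Q_r$ and $A$. Completing the isomorphism $Q_r/\mathfrak b\cong A/(\varphi)$ gives $\mathfrak b\hat A=\varphi\hat A$. Hence $\mathfrak bA=\varphi A$ and $\mathfrak b$ is invertible. Since $Q_r$ is factorial, $\mathfrak b=(\Phi)$. Finally, $\fq_r$ maps onto the image of $\fa$ in $A/(\varphi)$, so we can choose $\rho_i\in\fq_r$ with $\rho_i(z)\equiv\zeta_i$ modulo $\varphi$.
\end{proof}

\begin{proof}[Proof of Step 2]
Let $\Gamma$ be as in Step 1. Its properties are preserved by any substitution $w\mapsto Cw$, where $C$ is a $2\times2$ matrix over $A$ with $\det C\notin\fa$.

We first remove the poles of $\Gamma$. Write $\Gamma_i=G_i/H$ with $G_i,H\in A[w]$ and $h=H(0)\notin\fa$. Since $\Gamma_i|_{w=0}\in A$, we have $G_i(0)\in hA$. After the substitution $w\mapsto hw$, all $G_i$ and $H$ are divisible by $h$, and $H/h\in1+(w)$. So we may assume that all $\Gamma_i$ lie in $D$. They define a homomorphism $\Gamma^*:Q_{r+2}\to D$.

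The kernel of the surjection $Q_{r+2}\to D/(w)=A$ is generated by two elements $F_1,F_2$, namely $u_{r+2}$ and a generator of a height one prime of $Q_{r+1}$. In vector notation, write $\Gamma^*F\equiv\Lambda w$ modulo $(w)^2$, with $\Lambda$ a $2\times2$ matrix over $A$. As $\Gamma$ is a local isomorphism at the generic point of $V\times\{0\}$, the element $\delta=\det\Lambda$ is not in $\fa$. After the substitution $w\mapsto\delta\operatorname{adj}(\Lambda)w$ we have
\begin{equation}\label{normal}
\Gamma^*F_i\in\delta^2\bigl(w_i+(w)^2\bigr)\quad(i=1,2),\qquad\Gamma^*F_0\in\delta\bigl(1+(w)\bigr),
\end{equation}
where $F_0\in Q_{r+2}$ is a lift of $\delta$. So the kernel $\fc=(F_0^2,F_1,F_2)$ of $Q_{r+2}\to A/(\delta^2)$ satisfies $\Gamma^*(\fc)D=\delta^2D$.

Next we simplify $\fc$ by changing coordinates in $Q_{r+2}$. This does not affect \eqref{normal}. By Nagata's normalization, a polynomial change of $v_1,\dots,v_s$ makes the class of $\delta$ monic in $v_1$ up to a scalar. We make the same change in $z_1,\dots,z_s$ and $u_1,\dots,u_s$, and undo it at the end of this step. Take $\gamma$ as in \ref{embed}(2) for $\varphi=\delta^2$, and lift it to $\tilde\gamma\in\fq_{r+1}$. Add $\tilde\gamma$ to the last coordinate, and then add the new last coordinate to the first. The restriction of $\Gamma$ to $w=0$ becomes
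$$(z_1+\gamma,z_2,\dots,z_r,\zeta,\gamma).$$
By \ref{straight}, after subtracting elements of $\fq_r$ from the last two coordinates we get $\fc=(\Phi,u_{r+1},u_{r+2})$, where $\Phi\in Q_r$ maps to a generator of $\delta^2A$. The element $\Gamma^*\Phi/\delta^2$ of $D$ is a unit modulo $(w)$, hence a unit.

We can now set
$$\Psi=\Bigl(\Gamma_1,\dots,\Gamma_r,\ \frac{\Gamma_{r+1}}{\Gamma^*\Phi},\ \frac{\Gamma_{r+2}}{\Gamma^*\Phi}\Bigr).$$
Its components lie in $D$. It is birational because $\Phi$ involves only $u_1,\dots,u_r$. We claim that it is \'etale along $V\times\{0\}$. Since $F_i\in\fc$, the functions $\Gamma^*(F_i/\Phi)$ are pulled back by $\Psi$ from functions regular along the image of $V\times\{0\}$. The same is true of the elements of $\Gamma^*Q_{r+2}$. Let $\xi$ be a tangent vector at a geometric point of $V\times\{0\}$ with $d\Psi(\xi)=0$. It kills the $\Gamma^*(F_i/\Phi)$, so by \eqref{normal} it is tangent to $X\times\{0\}$. It also kills $\Gamma^*Q_{r+2}$, which maps onto $A$. Hence $\xi=0$, and the claim follows.

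Subtracting polynomials in $\Psi_1,\dots,\Psi_s$ from the last two components, we make these vanish on $V\times\{0\}$. A birational \'etale morphism of smooth varieties is an open embedding by Zariski's main theorem, so $\Psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Step 3]
Let $\Psi$ be as in Step 2, and write $\Psi|_{w=0}=(z,\zeta_1,\zeta_2)$. By \ref{embed}(1) there is $\varphi\in\fa^2$ such that $z$ defines a surjection $Q_r\to A/(\varphi)$. If $\varphi=0$, replace it by any nonzero element of $\fa^2$. Apply \ref{straight}, replace $\varphi$ by $\Phi(z)$, and subtract $\Psi^*\rho_i$ from $\Psi_{r+i}$. Then $\Phi\in\fq_r^2$ by \eqref{formal}, and
$$\Psi_{r+i}=c_{i0}\varphi+c_{i1}w_1+c_{i2}w_2\qquad(i=1,2)$$
with $c_{ij}\in D$. Let $\bar c_{ij}\in k[v_1,\dots,v_s]$ be the restriction of $c_{ij}$ to $V\times\{0\}$. At each point of $V\times\{0\}$ the differentials of $\Psi_{r+1}$ and $\Psi_{r+2}$ are independent, while $d\varphi=0$. So the matrix $(\bar c_{ij})_{i,j=1,2}$ is invertible over $k[v_1,\dots,v_s]$.

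Let $\theta$ be the automorphism of $k(X)(w)$ given by $w\mapsto\varphi w$. Since $\varphi\in\fa$, it maps $D$ into $D'$, and
$$\theta f\equiv f|_{w=0}\pmod{\varphi D'}\qquad\text{for }f\in D.$$
Write $\Phi$ as a sum of products of two elements of $\fq_r$, and apply this congruence to the pullback of each factor. We obtain $\theta\Psi^*\Phi\in\varphi(1+\fa D')$. Hence the birational map
$$\Theta=\Bigl(\theta\Psi_1,\dots,\theta\Psi_r,\ \frac{\theta\Psi_{r+1}}{\theta\Psi^*\Phi},\ \frac{\theta\Psi_{r+2}}{\theta\Psi^*\Phi}\Bigr)$$
has its components in $D'$. They satisfy
$$\Theta_j\equiv z_j\pmod{\fa^2D'},\qquad
\Theta_{r+i}\equiv\bar c_{i0}+\bar c_{i1}w_1+\bar c_{i2}w_2\pmod{\fa D'}$$
for $j\le r$ and $i=1,2$. After an invertible affine change of the last two components, with coefficients in $k[\Theta_1,\dots,\Theta_s]$, we have $\Theta_{r+i}\equiv w_i$ modulo $\fa D'$. Now $\Theta$ is \'etale along $V\times\AA^2$ and restricts there to $(v,0,w)$. Being birational, it is an open embedding on a neighborhood of $V\times\AA^2$.
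\end{proof}

\section{Torus-stable neighborhoods}
\label{torus}

The torus rescaling $x$ and $y$ acts on $\Hilb^n(\AA^2)$. A stable open set containing $E$ contains $V_\tau(E)$ for every $\tau$. So the best conceivable form of \ref{main} would provide a stable open set isomorphic to $\AA^{2n}$. We end the paper by showing that no construction can achieve this in general.

\begin{proposition}\label{hook}
Let $k=\CC$ and $E=(x^4,xy,y^4)$. No torus-stable open neighborhood of $E$ in $\Hilb^7(\AA^2)$ is isomorphic to $\AA^{14}$.
\end{proposition}

\begin{proof}
We use the following facts, see \cite{F2,Ha}. For $n\ge2$, the units on $\Hilb^n(\AA^2)$ are constant, and its Picard group is freely generated by the ample bundle $\OO(1)$ with fibers $\bigwedge^n(R/I)$. The global sections of $\OO(1)$ are the alternating polynomials, that is, the elements of $\bigwedge^nR$. We also use that the fixed locus of an algebraic $\CC^*$-action on an affine space has the rational cohomology of a point, see \cite[Chapter III, \S10]{Br}.

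Suppose that $U$ is such a neighborhood. Its complement has pure codimension $1$. As $U$ has only constant units and trivial Picard group, the components of the complement form a basis of the Picard group of $\Hilb^7(\AA^2)$. So there is one component, of class $\OO(\pm1)$. The sign is $+$, because $E$ lies on a complete curve. Hence $U=\{F\neq0\}$ for a torus eigenvector $F\in\bigwedge^7R$.

Since $F(E)\neq0$, the bidegree of $F$ is $(6,6)$. Seven distinct monomials of total degree $12$ have degrees $0,1,1,2,2,3,3$ or $0,1,1,2,2,2,4$. Write $[f_1,f_2,f_3,f_4]$ for $1\wedge x\wedge y\wedge f_1\wedge f_2\wedge f_3\wedge f_4$. Up to a scalar,
\begin{align*}
F={}&[x^2,y^2,x^3,y^3]+c_1[x^2,y^2,x^2y,xy^2]+c_2[x^2,xy,x^2y,y^3]\\
&+c_3[y^2,xy,xy^2,x^3]+c_4[x^2,y^2,xy,x^2y^2].
\end{align*}

The ideals $I_{a,b}=(x^3,\ xy(y-a),\ y(y-a)(y-b))$ are fixed by the subgroup rescaling $x$. For the grading by $x$-degree their Hilbert function is $(3,2,2)$, while that of $E$ is $(4,1,1,1)$. The fixed locus of this subgroup in $U$ is connected, so $F$ vanishes at every $I_{a,b}$. In $\bigwedge^7(R/I_{a,b})$ we have
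$$F=\bigl(a(c_4-c_1)+(a+b)c_2\bigr)\,[x^2,y^2,xy,x^2y],$$
and the last factor is a basis. Thus $c_2=0$ and $c_4=c_1$. For the ideals with $x$ and $y$ exchanged we find
$$F=\bigl(a(c_4+c_1)-(a+b)c_3\bigr)\,[x^2,y^2,xy,xy^2].$$
Thus $c_3=0$ and $c_4=-c_1$. Therefore all $c_i$ vanish and $U=U_E$.

The homogeneous ideals in $U_E$ have the form $(q)+(x,y)^4$ with $q=xy-\alpha x^2-\beta y^2$. The condition on $q$ is that $xq,yq,x^3,y^3$ be independent, that is, $\alpha\beta\ne1$. So the fixed locus of the diagonal $\CC^*$ in $U$ is the complement of a hyperbola in $\AA^2$. Its first rational cohomology group is nonzero, a contradiction.
\end{proof}

\end{document}
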